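\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{geom}[thm]{Geometric interpretation}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\vac}{|0\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\QVA}{\mathrm{QVA}}
\newcommand{\NFA}{\mathrm{NFA}}
\newcommand{\CRing}{\mathrm{CRing}}
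\newcommand{\BRing}{\mathrm{BRing}}

\begin{document}

\title[Quantum vertex algebras and noncommutative factorization algebras]{Quantum vertex algebras, noncommutative factorization algebras, and Borcherds's singular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantum version of the equivalence between vertex algebras and factorization algebras. Quantum vertex algebras in the sense of Etingof and Kazhdan are equivalent to factorization algebras on the line whose factorization isomorphisms are associative but not necessarily commutative. In particular, each of them is a braided singular ring in the sense of Borcherds. We also show that vertex algebras, ordinary or quantum, form a localization of the corresponding category of singular rings, which answers a question of Cliff. Finally, for Borcherds's original coefficients, we prove that the monster vertex algebra does not come from any singular commutative ring of positive energy.
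\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A vertex algebra can be described by formal power series, by sheaves on the powers of a curve, or as a ring whose multiplication has poles. The first two descriptions are equivalent \cite{HL, BD}. The third is due to Borcherds \cite{Bor}, who defines $(A,H,S)$-vertex algebras as commutative rings for a singular tensor product, and quantum $(A,H,S)$-vertex algebras as braided rings. Cliff \cite{Cliff} compared this description with the other two. She showed that every vertex algebra comes from a singular commutative ring once Borcherds's coefficients $S_B$ are enlarged to contain the regular functions, and that the comparison functors are not equivalences. Her paper leaves two problems: to find the quantum counterpart of a factorization algebra, and to weaken the notion of morphism so that the comparison improves. In this paper we solve both.

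The quantum vertex algebras of Etingof and Kazhdan \cite{EK} carry a braiding $\sigma(z)$, subject to a shift condition, unitarity, the Yang--Baxter equation, a hexagon relation and braided locality. Our main theorem says that all of this amounts to deleting one axiom from the definition of a factorization algebra. Call a factorization algebra \emph{noncommutative} if its factorization isomorphisms are only required to be associative (Definition \ref{Def: NFA}).

\begin{thm}[Theorem \ref{Thm: equivalence}]\label{Intro: equivalence}
Let $k$ be a commutative $\BQ$-algebra. The category $\NFA$ of translation-invariant noncommutative factorization algebras over $k$ is equivalent to the category $\QVA$ of $k$-flat quantum vertex algebras. This holds on the affine line, where $\sigma(z)$ has coefficients in $k[z^{\pm1}]$, and on the formal line, where it has coefficients in $k(\!(z)\!)$. The commutative factorization algebras correspond to $\sigma=1$.
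\end{thm}

No grading, finiteness or nondegeneracy is assumed. Borcherds expected the interesting examples of his definition and of the definition in \cite{EK} to correspond \cite[Section 1]{Bor}. With the enlarged coefficients, every example from \cite{EK} fits his definition.

\begin{thm}[Corollaries \ref{Cor: Borcherds braided} and \ref{Cor: EK}]
The quantum vertex operator algebras of \cite{EK} are equivalent to $h$-adic noncommutative deformations of commutative factorization algebras on the formal line. Each of them, including the rational, trigonometric and elliptic quantum affine vertex algebras, comes from a canonical quantum $(A,H,S)$-vertex algebra.
\end{thm}

Next we turn to singular rings which need not factorize. Let $\Phi$ be the functor which takes the one-point module, and call a morphism $F$ a \emph{weak equivalence} if $\Phi(F)$ is an isomorphism.

\begin{thm}[Theorem \ref{Thm: localization}]
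After the weak equivalences are inverted, $\Phi$ becomes an equivalence from singular commutative rings to vertex algebras, and from braided singular rings to quantum vertex algebras. The same is true of Cliff's functor $\Phi_X:\VA(A,H,S_X)\to\VA(X)$.
\end{thm}

The enlargement of the coefficients is not a formality. Borcherds asks for singular commutative rings realizing the standard examples of vertex algebras \cite[Problem 5.5]{Bor}. His realizations of the vertex algebras of positive definite lattices use $S_B$, and they have \emph{positive energy}: all of their multi-point modules are non-negatively graded.

\begin{thm}[Theorem \ref{Thm: monster}]\label{Intro: monster}
Suppose that a strongly rational holomorphic vertex operator algebra $V$ comes from an $(A,H,S_B)$-vertex algebra of positive energy. Then its conformal vector is the Sugawara vector of $V_1$. In particular, the monster vertex algebra $V^\natural$ does not arise in this way.
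\end{thm}

The functors involved fit into the diagram below. Here $\CRing$ and $\BRing$ are the categories of commutative and of braided singular rings, and the vertical arrows are localizations.
\begin{center}
\begin{tikzcd}[column sep=large]
\VA(A,H,S_B) \arrow[r, "-\otimes S"] & \CRing \arrow[r, hook] \arrow[d, "\Phi"'] & \BRing \arrow[d, "\Phi"'] & \NFA \arrow[l, hook'] \\
& \VA \arrow[r, hook] & \QVA \arrow[ur, "\Gamma"', "\sim"] &
\end{tikzcd}
\end{center}

Several ideas used here come from earlier work. For $\sigma=1$, Theorem \ref{Intro: equivalence} is the translation-equivariant case of \cite[Theorem 3.4.9]{BD} combined with \cite{HL}. Our functor $\Gamma$ follows Beilinson and Drinfeld in taking the sections with no polar part along any diagonal. Etingof and Kazhdan observed that the identities for $\sigma$ are forced when products of vertex operators are injective \cite[Proposition 1.11]{EK}, and this is the mechanism of Proposition \ref{Prop: unique braiding}. Latyntsev \cite{Lat} works with associative factorization algebras, relates them to nonlocal vertex algebras, and develops a theory of factorization quantum groups which he expects to account for the examples of \cite{EK}. Yanagida \cite{Yan} discusses affine and Virasoro examples of $(A,H,S)$-vertex algebras, and their relation to chiral and deformed chiral algebras. Anguelova and Bergvelt \cite{AB} apply Borcherds's bicharacter construction to quantum vertex algebras. We know of no earlier proof of Theorem \ref{Intro: equivalence}.

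\subsection{Future directions}
Definition \ref{Def: NFA} makes sense on any smooth curve, so Theorem \ref{Intro: equivalence} suggests a definition of quantum chiral algebra in which no $R$-matrix appears. It would be interesting to construct examples on curves of higher genus.

Theorem \ref{Intro: monster} does not decide whether $V^\natural$ comes from an $(A,H,S_B)$-vertex algebra with no positivity assumption. Our proof shows that the product of any such algebra must have poles of higher order than the conformal weights allow. We leave that case open.

\subsection{Notation and conventions}
Throughout, $k$ is a commutative $\BQ$-algebra and unadorned tensor products are over $k$. In Borcherds's notation, $A$ is the category of $k$-modules and $H=k[\del]$. We write $x_{ij}=x_i-x_j$. For a $k$-module $M$ we put $z_0=z_1-z_2$ and
\[
M\{z_1,z_2\}=M[\![z_1,z_2]\!][z_1^{-1},z_2^{-1},z_0^{-1}].
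\]
The \emph{first}, \emph{second} and \emph{third expansions} of an element of this module are its images in $M(\!(z_1)\!)(\!(z_2)\!)$, $M(\!(z_2)\!)(\!(z_1)\!)$ and $M(\!(z_2)\!)(\!(z_0)\!)$.

\subsection{Structure of the paper}
Section \ref{Sec: background} contains the definitions. We construct $\Phi$ in Section \ref{Sec: Phi} and $\Gamma$ in Section \ref{Sec: Gamma}, and in Section \ref{Sec: composition} we prove that they give inverse equivalences. Section \ref{Sec: localization} contains the localization theorem. Section \ref{Sec: monster} treats the monster vertex algebra, and depends only on Sections \ref{Sec: background} and \ref{Sec: Phi}.

\section{Background: Singular rings, factorization algebras, and quantum vertex algebras}\label{Sec: background}

\begin{notation}
For a finite set $I$, let $S(I)$ be one of the following two rings:
\begin{itemize}
\item (\emph{rational case}) the subring of $k[x_i]_{i\in I}$ generated by the $x_{ij}$;
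\item (\emph{formal case}) its completion at the ideal generated by the $x_{ij}$.
\end{itemize}
Thus $S(I)=k$ if $|I|\le1$. We obtain $S(I_1:\dots:I_r)$ from $S(I_1\sqcup\dots\sqcup I_r)$ by inverting the $x_{ij}$ with $i,j$ in different blocks. We obtain $S^\circ(I)$ from $S(I)$ by inverting all $x_{ij}$ with $i\neq j$. With $z=x_{12}$, the ring $K=S^\circ(\{1,2\})$ is $k[z^{\pm1}]$ or $k(\!(z)\!)$.

For $k=\BC$ we will also meet two other systems of coefficients. Borcherds's system has $S_B(I)=\BC$ and $S_B(I_1:\dots:I_r)=\BC[x_{ij}^{\pm1}]$, with $i,j$ in different blocks. Cliff's system, for $X\subset\BA^1$ open, has $S_X(I)=\Gamma(X^I,\mathcal O)$, localized as above. Unless we say otherwise, $S$ is rational or formal.
\end{notation}

\begin{defn}[cf.\ {\cite[Section 3]{Bor}}]
A \emph{singular ring} $\CA$ consists of the following data.
\begin{itemize}
\item For each finite set $I$, an $S(I)$-module $\CA(I)$ with commuting $k$-linear operators $\del_i$, $i\in I$, such that $[\del_i,g]=\del g/\del x_i$ for $g\in S(I)$.
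\item For each map $\alpha:I\to J$, a map $\alpha_*:\CA(I)\to\CA(J)$, functorial in $\alpha$. It is semilinear over $x_i\mapsto x_{\alpha(i)}$ and satisfies $\del_j\alpha_*=\alpha_*\sum_{\alpha(i)=j}\del_i$.
\item A unit $1\in\CA(\varnothing)$ and products $\CA(I)\otimes\CA(J)\to\CA(I:J)$, $c\otimes d\mapsto cd$. Here
\[
\CA(I_1:\dots:I_r)=\CA(I_1\sqcup\dots\sqcup I_r)\otimes_{S(I_1\sqcup\dots\sqcup I_r)}S(I_1:\dots:I_r).
\]
\end{itemize}
The products are $S(I)\otimes S(J)$-linear, commute with the $\del_i$, and are natural in $I$ and $J$. They are unital, and associative as maps to $\CA(I:J:J')$. We call $\CA$ \emph{commutative} if $cd=dc$ always. We write $\CA^\circ(I)=\CA(I)\otimes_{S(I)}S^\circ(I)$.
\end{defn}

\begin{rmk}\label{Rmk: scalars}
For $S_B$ and $S_X$, singular commutative rings are the unital $(A,H,S)$-vertex algebras of \cite{Bor, Cliff}. Those papers extend scalars from $S(I_1)\otimes\dots\otimes S(I_r)$, which for these two systems equals $S(I_1\sqcup\dots\sqcup I_r)$. We always use the latter ring.

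An $(A,H,S_B)$-vertex algebra $\BV$ gives a singular ring $\BV\otimes S$, with modules $\BV(I)\otimes S(I)$. A rational singular ring $\CA$ over $\BC$ gives a translation-equivariant one for $S_{\BA^1}$, with modules $\CA(I)\otimes_{S(I)}\BC[x_i]_{i\in I}$. The composite of these two constructions is the functor $\Xi$ of \cite{Cliff}.
\end{rmk}

For $i\ne j$ in $I$, the \emph{collapse} of $i$ to $j$ is the map $I\to I\setminus i$ sending $i$ to $j$ and fixing the other points. It identifies $S(I)/(x_{ij})$ with $S(I\setminus i)$.

\begin{defn}\label{Def: NFA}
A \emph{(translation-invariant) noncommutative factorization algebra} is a singular ring $\CB$ such that $\CB(\varnothing)=k$, the one-point module $\CB(1)$ is flat over $k$, each $x_{ij}$ with $i\neq j$ acts injectively on $\CB(I)$, and the following conditions hold.
\begin{description}
\item[(F1)] Each collapse induces an isomorphism $\CB(I)/x_{ij}\CB(I)\to\CB(I\setminus i)$.
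\item[(F2)] The product induces an isomorphism
\[
\CB(I)\boxtimes\CB(J):=(\CB(I)\otimes\CB(J))\otimes_{S(I)\otimes S(J)}S(I:J)\longrightarrow\CB(I:J).
\]
\end{description}
These form a full subcategory $\NFA$ of the category of singular rings.
\end{defn}

\begin{geom}
In the rational case, $\CB(I)$ is the module of invariant sections of a translation-equivariant $\mathcal D$-module on $\BA^I$. Condition (F1) is the Ran condition and (F2) is factorization. If $\CB$ is commutative, this is a unital factorization algebra in the sense of \cite[Section 3.4]{BD}. In general the symmetric group of $I$ still acts on $\CB(I)$, but the factorization isomorphisms depend on an ordering of the blocks.
\end{geom}

\begin{defn}[cf.\ \cite{EK, Li}]\label{Def: QVA}
A \emph{quantum vertex algebra} is a flat $k$-module $V$ with a vector $\vac$, an endomorphism $T$, and linear maps
\[
Y(z):V\otimes V\to V(\!(z)\!),\qquad \sigma(z):V\otimes V\to V\otimes V\otimes K.
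\]
Writing $Y(a,z)b=Y(z)(a\otimes b)$, we require the following axioms.
\begin{description}
\item[(Q1)] $T\vac=0$, $Y(\vac,z)=\id$, $Y(a,z)\vac=e^{zT}a$, and
\[
Y(Ta,z)=[T,Y(a,z)]=\del_zY(a,z).
\]
\item[(Q2)] $[T\otimes1,\sigma(z)]=-\del_z\sigma(z)$, $\sigma(z)(\vac\otimes a)=\vac\otimes a$, $\sigma_{12}(z)\sigma_{21}(-z)=1$, and
\[
\sigma_{12}(z)\sigma_{13}(z+w)\sigma_{23}(w)=\sigma_{23}(w)\sigma_{13}(z+w)\sigma_{12}(z).
\]
\item[(Q3)] $\sigma(w)(Y(z)\otimes1)=(Y(z)\otimes1)\sigma_{23}(w)\sigma_{13}(w+z)$, expanded in powers of $z$.
\item[(Q4)] Given $a,b\in V$, for all large $N$ and all $c\in V$ we have
\begin{multline*}
(z_1-z_2)^NY(z_1)(1\otimes Y(z_2))\bigl(\sigma(z_1-z_2)(a\otimes b)\otimes c\bigr)\\
=(z_1-z_2)^NY(b,z_2)Y(a,z_1)c.
\end{multline*}
\item[(Q5)] Given $a,b,c\in V$, for all large $N$ we have
\[
(z_0+z_2)^NY(a,z_0+z_2)Y(b,z_2)c=(z_0+z_2)^NY(Y(a,z_0)b,z_2)c,
\]
where $Y(a,z_0+z_2)$ is expanded in non-negative powers of $z_2$.
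\end{description}
Morphisms preserve all of this structure, including $\sigma$. The resulting category is $\QVA$.
\end{defn}

The objects with $\sigma=1$ are the ordinary ($k$-flat) vertex algebras. Taking $c=\vac$ in (Q4), using (Q1), and setting $z_2=0$ gives skew-symmetry \cite[Lemma 1.2]{EK}:
\begin{equation}\label{Eq: skew}
Y(z)\sigma(z)(a\otimes b)=e^{zT}Y(b,-z)a.
\end{equation}

\begin{eg}\label{Eg: EK}
Let $k_n=\BC[h]/(h^n)$. A \emph{quantum vertex operator algebra} in the sense of \cite{EK} is a topologically free $\BC[\![h]\!]$-module $V$ with compatible structures of formal quantum vertex algebra over $k_n$ on the quotients $V/h^nV$, such that $\sigma\equiv1$ modulo $h$. The axioms which we list and \cite{EK} omits are consequences of the others, by \cite[Corollary 1.3, Propositions 1.4 and 1.6]{EK}. The quantum affine vertex algebras of \cite[Theorem 2.3]{EK}, attached to rational, trigonometric and elliptic $R$-matrices, are examples.
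\end{eg}

\begin{notation}
Put $V^I=V^{\otimes I}\otimes S^\circ(I)$, with tensor factors labelled by $I$, and with operators $\del_i=T_i+\del/\del x_i$. Let $\sigma_{ij}$ be the $S^\circ(I)$-linear endomorphism of $V^I$ given by $\sigma(x_{ij})$ on the factors $i,j$. Let
\[
Y_{ij}:V^I\to V^{I\setminus i}(\!(z)\!)
\]
apply $Y(z)$ to the factors $i,j$, place the result in the factor $j$, and expand the coefficient at $x_i=x_j+z$. By (Q2), we have $\sigma_{ij}\sigma_{ji}=1$, the $\sigma_{ij}$ satisfy the Yang--Baxter equation, and they commute with every $\del_l$. Axiom (Q3) reads
\begin{equation}\label{Eq: hexagon}
\sigma_{jl}Y_{ij}=Y_{ij}\sigma_{jl}\sigma_{il}.
\end{equation}
\end{notation}

\section{From singular rings to quantum vertex algebras}\label{Sec: Phi}

Let $\CA$ be a singular ring and $V=\CA(1)$. We write $a_i$ for $a\in V$ regarded as an element of $\CA(\{i\})$. Let $T=\del_1$, and let $\vac$ be the image of the unit under $\varnothing\to\{1\}$.

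Following \cite[Theorem 4.3]{Bor}, we use Taylor expansion. If $\alpha$ is the collapse of $i$ to $j$, put
\[
\theta_{ij}(c)=\alpha_*(e^{z\del_i}c)\in\CA(I\setminus i)[\![z]\!],\qquad c\in\CA(I).
\]
This map is semilinear over $x_i\mapsto x_j+z$, so it extends to $\theta_{ij}:\CA^\circ(I)\to\CA^\circ(I\setminus i)(\!(z)\!)$. Define
\[
Y(a,z)b=\theta_{12}(a_1b_2).
\]
For a total order $o$ on $I$, let $m_o:V^I\to\CA^\circ(I)$ be the $S^\circ(I)$-linear map which multiplies the factors in the order $o$. For example, $m_{21}(a\otimes b)=b_2a_1$. Products commute with $\del_i$ and with collapses, so $\theta_{ij}(dcd')=d\,\theta_{ij}(c)\,d'$ for $c\in\CA(\{i,j\})$. Clearing the pole of $a_ib_j$, we deduce that
\begin{equation}\label{Eq: key}
\theta_{ij}m_o=m_{o\setminus i}Y_{ij}\qquad\text{if $i$ immediately precedes $j$ in $o$.}
\end{equation}

\begin{defn}
A \emph{braided singular ring} is a singular ring $\CA$ with $V$ flat over $k$, together with a map $\sigma(z)$ satisfying (Q2), (Q3) and $m_{21}=m_{12}\sigma_{12}$. Morphisms are required to commute with $\sigma$. We write $\BRing$ for this category, and $\CRing$ for the full subcategory of commutative rings with $\sigma=1$.
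\end{defn}

If $i$ immediately precedes $j$ in $o$, and $o'$ is obtained by exchanging them, then associativity turns the identity $m_{21}=m_{12}\sigma_{12}$ into
\begin{equation}\label{Eq: exchange}
m_{o'}=m_o\sigma_{ij}.
\end{equation}

\begin{prop}\label{Prop: Phi}
If $\CA$ is a braided singular ring, then $(V,\vac,T,Y,\sigma)$ is a quantum vertex algebra. This defines a functor $\Phi:\BRing\to\QVA$.
\end{prop}

\begin{proof}
By naturality, $\vac_1a_2$ and $a_1\vac_2$ are the images of $a$ under the two inclusions of a point in $\{1,2\}$. Together with the identities $\theta_{12}\del_1=\del_z\theta_{12}$ and $\theta_{12}(\del_1+\del_2)=T\theta_{12}$, this gives (Q1).

Let $\tau$ be the map from $\{1,2,3\}$ to a point, and put $\Theta(c)=\tau_*(e^{z_1\del_1+z_2\del_2}c)$. This is semilinear over $x_{13}\mapsto z_1$, $x_{23}\mapsto z_2$, so it extends to
\[
\Theta:\CA^\circ(\{1,2,3\})\to V\{z_1,z_2\}.
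\]
Its three expansions are $\theta_{13}\theta_{23}$, $\theta_{23}\theta_{13}$ and $\theta_{23}\theta_{12}$. By \eqref{Eq: key}, the first and third expansions of $\Theta(a_1b_2c_3)$ are $Y(a,z_1)Y(b,z_2)c$ and $Y(Y(a,z_0)b,z_2)c$. Clearing the pole at $z_1=0$ gives (Q5).

Now choose $N$ so that $x_{12}^Nb_2a_1$ comes from $\CA(\{1,2\})$. For every $c$, the series $\Theta(x_{12}^Nb_2a_1c_3)$ lies in $V[\![z_1,z_2]\!][z_1^{-1},z_2^{-1}]$, so its first two expansions agree. Since $b_2a_1c_3=m_{123}\sigma_{12}(a\otimes b\otimes c)$, these expansions are the two sides of (Q4).
\end{proof}

\begin{prop}\label{Prop: unique braiding}
A noncommutative factorization algebra has a unique braiding, and every morphism of noncommutative factorization algebras preserves it.
\end{prop}

\begin{proof}
Iterating (F2) and localizing, we see that every $m_o$ is bijective. So we must take $\sigma_{12}=m_{12}^{-1}m_{21}$, which is natural, and then \eqref{Eq: exchange} holds. The map $\sigma_{12}$ commutes with $\del_1$ and satisfies $\sigma_{12}\sigma_{21}=1$. It fixes $\vac\otimes a$ because $\vac_1a_2=a_2\vac_1$. The two ways of reversing the order $123$ give
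\[
m_{123}\sigma_{12}\sigma_{13}\sigma_{23}=m_{321}=m_{123}\sigma_{23}\sigma_{13}\sigma_{12}.
\]
This proves (Q2). Finally, apply $\theta_{12}$ to the identity $m_{312}=m_{123}\sigma_{23}\sigma_{13}$. By \eqref{Eq: key} we obtain
\[
m_{23}\sigma_{23}Y_{12}=m_{32}Y_{12}=m_{23}Y_{12}\sigma_{23}\sigma_{13},
\]
and cancelling $m_{23}$ gives (Q3).
\end{proof}

\section{From quantum vertex algebras to factorization algebras}\label{Sec: Gamma}

In this section we fix a quantum vertex algebra $V$ and prove the following.

\begin{thm}\label{Thm: Gamma}
There is a noncommutative factorization algebra $\Gamma(V)$, functorial in $V$, with $\Phi\Gamma(V)=V$. Each module $\Gamma(V)(I)$ is flat over $S(I)$.
\end{thm}

We first build the modules away from the diagonals, then extend them across the diagonals, and finally check factorization.

\subsection{Away from the diagonals}
For each total order $o$ on $I$ take a copy of $V^I$, with elements written $[v]_o$. Whenever $i$ immediately precedes $j$ in $o$, and $o'$ is obtained by exchanging them, identify
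\[
[v]_{o'}=[\sigma_{ij}v]_o.
\]
Call the resulting module $L(I)$. Closed paths of adjacent exchanges are generated by the Coxeter relations. The identifications respect these relations: we have unitarity and the Yang--Baxter equation, and $\sigma_{ij}$ commutes with $\sigma_{lm}$ for disjoint pairs. Hence each map $v\mapsto[v]_o$ is an isomorphism $V^I\to L(I)$.

The $\del_i$ act on $L(I)$, and bijections of finite sets act by relabelling. Concatenation of orders defines an associative product
\[
L(I)\otimes L(J)\to L(I\sqcup J),\qquad [v]_o[v']_{o'}=[v\otimes v']_{oo'}.
\]

For $i\ne j$, define $E_{ij}=E_{ij}(z):L(I)\to L(I\setminus i)(\!(z)\!)$ by
\[
E_{ij}[v]_o=[Y_{ij}v]_{o\setminus i},
\]
where $o$ is any order in which $i$ immediately precedes $j$. Any two such orders are connected by moves of two kinds: exchanging two other adjacent points, and moving a point $l$ past the pair $ij$. The first kind commutes with $Y_{ij}$. For the second, $[v]_{\cdots lij\cdots}=[\sigma_{jl}\sigma_{il}v]_{\cdots ijl\cdots}$, so the two definitions agree by \eqref{Eq: hexagon}. Thus $E_{ij}$ is well defined.

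The map $E_{ij}$ is semilinear over $x_i\mapsto x_j+z$. It commutes with $\del_l$ for $l\neq i,j$, and with left and right multiplication by $L(J)$ for $J$ disjoint from $I$. By (Q1),
\begin{equation}\label{Eq: derivative}
E_{ij}\del_i=\del_zE_{ij},\qquad E_{ij}(\del_i+\del_j)=\del_jE_{ij}.
\end{equation}

\begin{lemma}\label{Lemma: OPE}
Let $f\in L(I)$, and let $i,j,l,m$ be distinct.
\begin{enumerate}
\item If we identify $I\setminus i$ with $I\setminus j$, then $E_{ji}(z)f=e^{z\del}E_{ij}(-z)f$, where $\del$ acts at the merged point.
\item We have $E_{lm}(w)E_{ij}(z)f=E_{ij}(z)E_{lm}(w)f$.
\item Put $M=L(I\setminus\{i,j\})$. There is an element $G\in M\{z_1,z_2\}$ whose three expansions are
\[
E_{il}(z_1)E_{jl}(z_2)f,\qquad E_{jl}(z_2)E_{il}(z_1)f,\qquad E_{jl}(z_2)E_{ij}(z_0)f.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, the maps being compared are semilinear over the same substitution of variables. So we may take $f=[v]_o$ with $v$ a pure tensor in $V^{\otimes I}$, for an order $o$ of our choice.

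For (1), let $j$ immediately precede $i$; the statement is then \eqref{Eq: skew}. For (2), let $i$ immediately precede $j$ and $l$ immediately precede $m$; both sides apply $Y(z)\otimes Y(w)$ to these four factors.

For (3), let $i,j,l$ be consecutive, with entries $a,b,c$. The other factors play no role, and we omit them. The three series are
\[
Y(a,z_1)Y(b,z_2)c,\qquad Y(z_2)(1\otimes Y(z_1))\bigl(\sigma(z_2-z_1)(b\otimes a)\otimes c\bigr),
\]
and $Y(Y(a,z_0)b,z_2)c$. By (Q4), the first two become equal after multiplication by some $z_0^N$. Their common value $P$ lies in
\[
V(\!(z_1)\!)(\!(z_2)\!)\cap V(\!(z_2)\!)(\!(z_1)\!)=V[\![z_1,z_2]\!][z_1^{-1},z_2^{-1}].
\]
So $G=z_0^{-N}P$ has the required first and second expansions. For large $N'$, the element $z_1^{N'}G$ lies in $V[\![z_0,z_2]\!][z_0^{-1},z_2^{-1}]$, and by (Q5) it equals $(z_0+z_2)^{N'}Y(Y(a,z_0)b,z_2)c$. Dividing by $(z_0+z_2)^{N'}$ in $V(\!(z_2)\!)(\!(z_0)\!)$ gives the third expansion.
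\end{proof}

\subsection{Extension across the diagonals}
Say that $f\in L(I)$ is \emph{regular along $ij$} if $E_{ij}f$ has no negative powers of $z$. By Lemma \ref{Lemma: OPE}(1), this condition is symmetric in $i$ and $j$. Define
\[
\CB(I)=\{f\in L(I)\mid f\text{ is regular along $ij$ for all }i\ne j\}.
\]
This is an $S(I)$-submodule, stable under the $\del_i$, and $\CB^\circ(I)=L(I)$. We have $\CB(\varnothing)=k$ and $\CB(1)=V$.

For $f\in\CB(I)$, let $r_{ij}f$ be the constant term of $E_{ij}f$. By Lemma \ref{Lemma: OPE}(1), $r_{ij}$ and $r_{ji}$ agree up to relabelling.

\begin{lemma}\label{Lemma: restriction}
The map $r_{ij}$ sends $\CB(I)$ to $\CB(I\setminus i)$. For distinct $i,j,l,m$ we have
\[
r_{lm}r_{ij}=r_{ij}r_{lm},\qquad r_{il}r_{jl}=r_{jl}r_{il}=r_{jl}r_{ij}.
\]
\end{lemma}

\begin{proof}
Let $f\in\CB(I)$. The series in Lemma \ref{Lemma: OPE}(2) has no negative powers of $z$, by its first expression, and none of $w$, by its second. Hence $r_{ij}f$ is regular along $lm$, and the first identity holds.

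Now write the element of Lemma \ref{Lemma: OPE}(3) as $G=z_1^{-p}z_2^{-q}z_0^{-r}P$, with $P\in M[\![z_1,z_2]\!]$ and $p,q,r\geq0$. Since $f$ is regular along $jl$, the first expansion of $G$ lies in $M(\!(z_1)\!)[\![z_2]\!]$. Thus $P$ is divisible by $z_2^q$, and we may take $q=0$. In the same way, regularity along $il$ lets us take $p=0$, and regularity along $ij$ lets us take $r=0$. So $G\in M[\![z_1,z_2]\!]$.

The third expansion now gives $E_{jl}(z)r_{ij}f=G(z,z)$, so $r_{ij}f$ is regular along $jl$. All three composites in the second identity send $f$ to $G(0,0)$.
\end{proof}

\begin{prop}\label{Prop: singular ring}
The modules $\CB(I)$ form a singular ring satisfying {\rm(F1)}, and $\theta_{ij}=E_{ij}$.
\end{prop}

\begin{proof}
A surjection is a composite of collapses and a bijection. Such factorizations correspond to maximal chains in an interval of the partition lattice. Any two maximal chains are connected by changing one element at a time, and an interval of length two merges either two disjoint pairs or one triple. So by Lemma \ref{Lemma: restriction}, the composite of the corresponding maps $r_{ij}$ depends only on the surjection.

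For $m\notin I$, define $\iota_m:L(I)\to L(I\sqcup m)$ by $\iota_mf=\vac_mf$. Since $\sigma$ fixes $\vac\otimes a$, the position of $\vac_m$ in the order does not matter, and the maps $\iota_m$ commute with one another. For $i,j\in I$ we have
\begin{equation}\label{Eq: insertion}
E_{mj}\iota_m=\id,\qquad E_{ij}\iota_m=\iota_mE_{ij}.
\end{equation}
So $\iota_m$ preserves $\CB$, and this defines $\alpha_*$ for injections. A general map is a surjection followed by an injection, and the constant terms of \eqref{Eq: insertion} move any collapse past any insertion. Hence $\CB$ is a functor on finite sets. Compatibility with the $\del_i$ follows from \eqref{Eq: derivative} and $T\vac=0$. The first identity of \eqref{Eq: derivative} and Taylor's formula give $\theta_{ij}=E_{ij}$.

Let $f\in\CB(I)$ and $g\in\CB(J)$. Then $fg$ is regular along all pairs inside $I$ and all pairs inside $J$. After multiplication by a high power of $\prod_{i\in I,j\in J}x_{ij}$, it is regular along all pairs. So $fg\in\CB(I:J)$. This product is associative and unital because the product of $L$ is. It is natural because the $E_{ij}$ and $\iota_m$ commute with multiplication.

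Finally, $r_{ij}$ is surjective, with section $\iota_i$, and it kills $x_{ij}\CB(I)$. Suppose that $r_{ij}f=0$. Then $f/x_{ij}$ is regular along $ij$. It is also regular along every other pair, since there $x_{ij}$ expands to an invertible power series. So $f\in x_{ij}\CB(I)$, which proves (F1).
\end{proof}

\subsection{Flatness and factorization}
We use two standard facts of commutative algebra.

\begin{lemma}\label{Lemma: devissage}
Let $R$ be a commutative ring, let $u_1,\dots,u_r\in R$ be non-zero-divisors, and let $u$ be their product. Let $M$ and $M'$ be $R$-modules on which $u$ acts injectively.
\begin{enumerate}
\item If $M[u^{-1}]$ is flat over $R[u^{-1}]$, and $M/u_sM$ is flat over $R/(u_s)$ for each $s$, then $M$ is flat.
\item If a map $M\to M'$ is bijective after inverting $u$, and bijective modulo each $u_s$, then it is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
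(1) Inverting the $u_s$ one at a time, we may assume $r=1$. Let $p>0$. If $uQ=0$, then $\Tor^R_p(M,Q)=\Tor_p^{R/(u)}(M/uM,Q)=0$. The same vanishing follows for all $u$-power torsion modules, and it holds for modules on which $u$ is invertible. For any $Q$, the kernel and cokernel of $Q\to Q[u^{-1}]$ are $u$-power torsion. So $\Tor_p^R(M,Q)=0$.

(2) The map is injective because $M\subset M[u^{-1}]$. By the snake lemma, each $u_s$ acts bijectively on the cokernel $Q$. Hence $Q=Q[u^{-1}]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Gamma}]
Put $\Gamma(V)=\CB$. We show that $\CB(I)$ is flat over $S(I)$ by induction on $|I|$. The module $\CB^\circ(I)\cong V^{\otimes I}\otimes S^\circ(I)$ is flat over $S^\circ(I)$, and $\CB(I)/x_{ij}\CB(I)=\CB(I\setminus i)$ is flat by induction. So Lemma \ref{Lemma: devissage}(1) applies.

We prove (F2) by induction on $|I|+|J|$. Both $\CB(I)\boxtimes\CB(J)$ and $\CB(I:J)$ are flat over $S(I:J)$. Let the $u_s$ be the differences $x_{ii'}$ with $i,i'$ both in $I$ or both in $J$. By flatness they act injectively on both modules. After they are inverted, the product map becomes the isomorphism $V^{I\sqcup J}\to L(I\sqcup J)$ given by a concatenated order. Modulo one of them, it becomes the product map for a smaller pair of sets, by (F1). So it is bijective, by Lemma \ref{Lemma: devissage}(2).

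For $\CB$ we have $m_o(v)=[v]_o$ and $\theta_{12}=E_{12}$. So the vertex operators and the braiding of $\Phi(\CB)$ are those of $V$. Every step of the construction is functorial in $V$.
\end{proof}

\section{Composition of functors}\label{Sec: composition}

\begin{thm}\label{Thm: equivalence}
In both the rational and the formal case, $\Phi:\NFA\to\QVA$ and $\Gamma:\QVA\to\NFA$ are inverse equivalences. The algebra $\Gamma(V)$ is commutative if and only if $\sigma=1$.
\end{thm}

\begin{proof}
We know that $\Phi\Gamma=\id$. Let $\CB'\in\NFA$, and put $V=\Phi(\CB')$ and $\CB=\Gamma(V)$. By \eqref{Eq: exchange}, the bijections $m_o$ for $\CB'$ define a single isomorphism $m:L(I)\to\CB'^\circ(I)$. It respects products and the $\del_i$, and $mE_{ij}=\theta_{ij}m$ by \eqref{Eq: key}.

The module $\CB'(I)$ embeds in $\CB'^\circ(I)$, and $\theta_{ij}$ sends it to power series. So $m^{-1}$ maps $\CB'(I)$ into $\CB(I)$. These maps respect collapses, which are the constant terms of the $\theta_{ij}$. They respect insertions, which are given by multiplication by the vacuum. Thus we have a natural morphism of singular rings $\CB'\to\CB$.

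The map $\CB'(I)\to\CB(I)$ is bijective after all the $x_{ij}$ are inverted. By (F1) and induction on $|I|$, it is bijective modulo each $x_{ij}$. By Lemma \ref{Lemma: devissage}(2), it is bijective.

If $\sigma=1$, the product of $L$ is commutative. Conversely, if $\CB$ is commutative, then $\sigma_{12}=m_{12}^{-1}m_{21}=1$.
\end{proof}

Borcherds's definition of a quantum $(A,H,S)$-vertex algebra \cite[Definitions 2.3, 2.4 and 3.12]{Bor} asks for more than a braiding on the one-point module. It asks for an $R$-matrix on the whole singular ring. Writing $\mu$ for the product and $\mu^{\mathrm{op}}$ for the opposite product, $R$ must fix $1\otimes c$ and $c\otimes1$, and satisfy
\begin{gather*}
\mu R=\mu^{\mathrm{op}},\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\\
\mu_{23}R_{12}R_{13}=R_{12}\mu_{23},\qquad \mu_{12}R_{23}R_{13}=R_{13}\mu_{12}.
\end{gather*}

\begin{cor}\label{Cor: Borcherds braided}
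For every quantum vertex algebra $V$, the singular ring $\Gamma(V)$ is a quantum $(A,H,S)$-vertex algebra, with an $R$-matrix which restricts to $\sigma$ on $V\otimes V$.
\end{cor}

\begin{proof}
By (F2), we can define $R=\mu^{-1}\mu^{\mathrm{op}}$ on $\CB(I)\boxtimes\CB(J)$. It is natural in $I$ and $J$, commutes with the $\del_i$, and fixes $1\otimes c$ and $c\otimes 1$. Compose each of the three remaining identities with the product of all factors, which is bijective by (F2). By associativity, the two sides then send $c\otimes d\otimes e$ to $edc$, $dec$ and $ecd$ respectively.
\end{proof}

Recall that $k_n=\BC[h]/(h^n)$. An \emph{$h$-adic noncommutative factorization algebra} is a sequence of formal noncommutative factorization algebras $\CB_n$ over $k_n$, with isomorphisms $\CB_{n+1}\otimes_{k_{n+1}}k_n\cong\CB_n$.

\begin{cor}\label{Cor: EK}
The category of quantum vertex operator algebras of \cite{EK} is equivalent to the category of $h$-adic noncommutative factorization algebras with $\CB_1$ commutative. Each of these is a quantum $(A,H,S)$-vertex algebra, where $A$ is now the category of inverse systems of $k_n$-modules.
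\end{cor}

\begin{proof}
By Theorems \ref{Thm: Gamma} and \ref{Thm: equivalence}, the modules of a noncommutative factorization algebra over $k_{n+1}$ are flat over $S(I)$. So the $x_{ij}$ still act injectively modulo $h^n$, and the reduction is a noncommutative factorization algebra over $k_n$. Reduction commutes with $\Phi$. Compatible systems of flat $k_n$-modules are the same as topologically free $\BC[\![h]\!]$-modules. The first claim now follows from Example \ref{Eg: EK} and Theorem \ref{Thm: equivalence}. The second follows from Corollary \ref{Cor: Borcherds braided}, whose $R$-matrices are compatible with reduction.
\end{proof}

\section{Inverting the weak equivalences}\label{Sec: localization}

We now compare an arbitrary singular ring with the factorization algebra that has the same one-point module. We do so through a third ring which maps to both.

\begin{thm}\label{Thm: localization}
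Let $\Phi$ be one of the functors
\[
\BRing\to\QVA,\qquad \CRing\to\VA,\qquad \Phi_X:\VA(A,H,S_X)\to\VA(X).
\]
\begin{enumerate}
\item For each $\CA$ there are weak equivalences $\CA\leftarrow\CA^\sharp\to\Gamma\Phi(\CA)$, natural in $\CA$.
\item The functor $\Phi$ becomes an equivalence once the weak equivalences are inverted.
\item Every morphism $\varphi:V'\to\Phi(\CA)$ is the image of a morphism $\CA'\to\CA$ with $\Phi(\CA')=V'$.
\end{enumerate}
\end{thm}

In the third case $\Gamma$ denotes the section of $\Phi_X$ constructed in \cite[Sections 6 and 7]{Cliff}. It sends a vertex algebra over $X$ to the global sections of its factorization algebra.

\begin{proof}
(1) Put $\CB=\Gamma\Phi(\CA)$. For $S_X$, replace $V^I$ by $V^{\otimes I}\otimes_{S_X(I)}S_X^\circ(I)$ and take $\sigma=1$; then \eqref{Eq: key} and \eqref{Eq: exchange} hold with the same proofs. In all three cases the maps $m_o^{\CB}$ are bijective. Define
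\[
m=m_o^{\CA}\circ(m_o^{\CB})^{-1}:\CB^\circ(I)\to\CA^\circ(I).
\]
By \eqref{Eq: exchange}, this map does not depend on $o$. So it respects products, and by \eqref{Eq: key} it commutes with every $\theta_{ij}$. Let
\[
\CA^\sharp(I)=\{(c,f)\in\CA(I)\times\CB(I)\mid c=m(f)\text{ in }\CA^\circ(I)\}.
\]
These modules are stable under the $\del_i$ and under relabelling. They are stable under collapses, as we see by taking constant terms in $\theta_{ij}c=m(\theta_{ij}f)$. They are stable under insertions, since $m$ respects multiplication by the vacuum.

Localization is exact, so $\CA^\sharp(I:J)$ consists of the pairs in $\CA(I:J)\times\CB(I:J)$ with the same image in $\CA^\circ(I\sqcup J)$. Hence $\CA^\sharp$ is closed under the componentwise product. Its one-point module is the diagonal copy of $\Phi(\CA)$. It is braided by $\sigma$, and commutative if $\CA$ is, because these conditions can be checked in each component. The two projections are the required weak equivalences.

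(2) Both $\Phi$ and $\Gamma$ induce functors on the localized category. We have $\Phi\Gamma\cong\id$, and (1) gives $\Gamma\Phi\cong\id$ after localization.

(3) Let $\CA'$ be the fibre product of $\Gamma(\varphi):\Gamma(V')\to\Gamma\Phi(\CA)$ and $\CA^\sharp\to\Gamma\Phi(\CA)$, formed for each $I$ separately. As in (1), it lies in the category under consideration. Its one-point module is $V'$, and the composite $\CA'\to\CA^\sharp\to\CA$ induces $\varphi$.
\end{proof}

\begin{eg}
Let $\BV^L$ be Borcherds's $(A,H,S_B)$-vertex algebra for an even lattice $L$ of rank one. Cliff proves that the conformal embedding $\mathrm{Vir}_1\to V_L$ is not induced by any morphism of $(A,H,S_B)$-vertex algebras with target $\BV^L$. In the last remark of \cite{Cliff}, she asks whether morphisms can be weakened so that such a morphism exists, and so that $\Xi(\BV^L)$ is identified with the lattice factorization algebra.

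Apply Theorem \ref{Thm: localization} to the rational singular ring $\BV^L\otimes S$, and extend scalars as in Remark \ref{Rmk: scalars}. Part (3) gives a translation-equivariant morphism to $\Xi(\BV^L)$ which induces the conformal embedding. Part (1) connects $\Xi(\BV^L)$ to the lattice factorization algebra by two translation-equivariant weak equivalences. So both questions have a positive answer.
\end{eg}

\section{Borcherds's original coefficients: case study for the monster vertex algebra}\label{Sec: monster}

In this section $k=\BC$, and we use the coefficients $S_B$. The product of an $(A,H,S_B)$-vertex algebra $\BV$ takes values in $\BV(I\sqcup J)\otimes_\BC S_B(I:J)$. Its vertex algebra $\Phi(\BV)$ is given by Proposition \ref{Prop: Phi} applied to $\BV\otimes S$, as in \cite[Theorem 4.3]{Bor}. We write $Y(a,z)=\sum_na_{(n)}z^{-n-1}$.

\begin{defn}
Let $V=\Phi(\BV)$ be a vertex operator algebra. We say that $\BV$ has \emph{positive energy} if the spaces $\BV(I)$ have gradings by non-negative integers with the following properties: the grading of $\BV(1)$ is by conformal weight, the $\alpha_*$ have degree $0$, the $\del_i$ have degree $1$, and the products are homogeneous when the $x_{ij}$ are given degree $-1$.
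\end{defn}

For homogeneous $a,b\in V$, the coefficient of $x_{12}^n$ in $a_1b_2$ then has degree $\wt a+\wt b+n$. Hence
\begin{equation}\label{Eq: pole bound}
a_1b_2\in x_{12}^{-\wt a-\wt b}\,\BV(\{1,2\})[x_{12}].
\end{equation}
This is the only consequence of positive energy that we will use.

\begin{eg}
Let $L$ be a positive definite even lattice. In Borcherds's construction, $\BV^L(I)$ is the $I$-th tensor power of the commutative differential algebra freely generated by $\BC[L]$. The product is twisted by a bicharacter with $r(e^\lambda\otimes e^\nu)=\epsilon(\lambda,\nu)x_{12}^{(\lambda,\nu)}$, where $\epsilon$ is a bimultiplicative sign. Give degree $d+(\lambda,\lambda)/2$ to a monomial with $d$ derivatives and total lattice charge $\lambda$. With this grading, $\BV^L$ has positive energy.

The involution $e^\lambda\mapsto e^{-\lambda}$ preserves $r$, and its invariants form an algebra of positive energy realizing $V_L^+$. For the Leech lattice $\Lambda$, the monster vertex algebra $V^\natural$ is a $\mathbb Z/2$-graded extension of $V_\Lambda^+$ \cite{FLM}. The next theorem shows that this extension has no such realization.
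\end{eg}

A vertex operator algebra $V$ is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. It is \emph{holomorphic} if $V$ is its only irreducible module. For such $V$ we need two known facts.
\begin{enumerate}
\item[(a)] Every weak $V$-module is a direct sum of copies of $V$ \cite{ABD}. For $V^\natural$ this is proved in \cite{DLM}.
\item[(b)] The Lie algebra $V_1$ is reductive, the form $h_{(1)}h'$ on it is nondegenerate, and its simple factors have positive integer levels \cite{DM1, DM2}. So $V_1$ has a Sugawara vector $\omega^{\mathrm{Sug}}$. Let
\[
V^c=\{v\in V\mid h_{(n)}v=0\text{ for all }h\in V_1,\ n\ge0\}
\]
be the commutant, so that $V^c_1=0$. Then $\omega'=\omega-\omega^{\mathrm{Sug}}$ lies in $V^c$, and $\omega'_{(n+1)}$ acts on $V^c$ as $L_n$ for $n\ge-1$ \cite[Section 5]{FZ}.
\end{enumerate}
If $V_1=0$, as for $V^\natural$, then (b) is trivial, with $V^c=V$ and $\omega'=\omega$.

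\begin{thm}\label{Thm: monster}
Let $V$ be a strongly rational holomorphic vertex operator algebra. Suppose that $V=\Phi(\BV)$ for an $(A,H,S_B)$-vertex algebra $\BV$ satisfying \eqref{Eq: pole bound}, for instance one of positive energy. Then $\omega=\omega^{\mathrm{Sug}}$. In particular, $V$ is not $V^\natural$.
\end{thm}

The proof imitates the construction of K\"ahler differentials from the diagonal ideal. It has three steps.
\begin{description}
\item[Step 1] The two-point space of $\BV$ is itself a vertex algebra. It gives a $V$-module $M$ and a derivation $d:V\to M$.
\item[Step 2] The translation operator of $V$ factors through $d$.
\item[Step 3] The bound \eqref{Eq: pole bound} forces $d\omega'=0$.
\end{description}

\subsection{Step 1: The two-point vertex algebra}
For a non-empty finite set $P$, put $\BV^P(I)=\BV(I\times P)$, and let $\del_i$ act by $\sum_{p\in P}\del_{(i,p)}$. Define a product by multiplying in $\BV$ and then applying
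\[
S_B(I\times P:J\times P)\to S_B(I:J),\qquad x_{(i,p)}\mapsto x_i,
\]
to the coefficients. These substitutions are ring homomorphisms, are natural in $I$, $J$ and $P$, and intertwine $\sum_p\del/\del x_{(i,p)}$ with $\del/\del x_i$. So $\BV^P$ is an $(A,H,S_B)$-vertex algebra, functorial in $P$. Here it is essential that the coefficients form a separate tensor factor.

Taking $P=\{1,2\}$, we obtain a vertex algebra structure on $U=\BV(\{1,2\})$. The two inclusions of a point in $P$, and the map from $P$ to a point, give homomorphisms
\[
\iota_1,\iota_2:V\to U,\qquad \pi:U\to V,\qquad \pi\iota_1=\pi\iota_2=\id.
\]
Let $\fm=\ker\pi$, and let $\fm^2$ be the span of the $u_{(n)}u'$ with $u,u'\in\fm$. This is an ideal of $U$, by the commutator formula. So $M=\fm/\fm^2$ is a weak module for $U/\fm=V$, and it carries the translation operator $T$ of $U$. The map $d=\iota_2-\iota_1:V\to M$ satisfies
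\begin{equation}\label{Eq: derivation}
d(a_{(n)}b)=(da)_{(n)}b+a_{(n)}db,
\end{equation}
where $Y(\xi,z)b=e^{zT}Y(b,-z)\xi$ for $\xi\in M$, by skew-symmetry in $U$.

\subsection{Step 2: The translation operator factors through $d$}
Let $\ell=\pi\del_2:U\to V$, where $\del_2$ is the operator on $\BV(\{1,2\})$. Since $\del_2\iota_1=0$ and $\del_2\iota_2=\iota_2T$, we have
\begin{equation}\label{Eq: ell}
\ell(\iota_2a-\iota_1a)=Ta.
\end{equation}

\begin{lemma}\label{Lemma: ell}
The map $\ell$ vanishes on $\fm^2$.
\end{lemma}

\begin{proof}
Let $u,u'\in\fm$. Regard $u'$ as an element of $\BV(\{1',2'\})$, and write the product in $\BV$ as $uu'=\sum_se_s\otimes g_s$, with $e_s\in\BV(\{1,2,1',2'\})$ and $g_s\in S_B(\{1,2\}:\{1',2'\})$. Let $g_s(z)$ be the value of $g_s$ at $x_1=x_2=z$, $x_{1'}=x_{2'}=0$, and put $e(z)=\sum_sg_s(z)e_s$. If $\tau$ maps all four points to one, then
\[
\ell\bigl(Y(u,z)u'\bigr)=\tau_*\bigl((\del_2+\del_{2'})\,e^{z(\del_1+\del_2)}e(z)\bigr).
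\]
The term containing $\del_2$ depends only on the image of $e(z)$ under the collapse of $1'$ to $2'$. By naturality, this image is obtained by evaluating the coefficients of $u\,\pi(u')=0$. Similarly, the term containing $\del_{2'}$ depends only on the image of $e(z)$ under the collapse of $1$ to $2$, which is obtained from $\pi(u)\,u'=0$. So both terms vanish.
\end{proof}

\subsection{Step 3: The vanishing of $d\omega'$}
By (a), we have $M=V\otimes Q$ for a vector space $Q$. The operator $L_0$ grades $M$, with $M_n=V_n\otimes Q$. On $M$, both $T$ and $L_{-1}$ have commutator $-na_{(n-1)}$ with $a_{(n)}$. So $T-L_{-1}$ is a module endomorphism, and it preserves the grading. Since $L_{-1}M_0=0$, it follows that $TM_0\subset M_0$.

\begin{lemma}\label{Lemma: weight}
If $a\in V_r$, then $da\in M_0\oplus\dots\oplus M_r$.
\end{lemma}

\begin{proof}
Let $b\in V$ be homogeneous and $p\in\{1,2\}$. By naturality, the product of $\iota_1b$ and $\iota_pa$ in $\BV^P$ is the image of $b_1a_2$. So \eqref{Eq: pole bound} gives $(\iota_1b)_{(n)}\iota_pa=0$ for $n\ge\wt b+r$. Thus every mode which lowers the weight by more than $r$ kills $da$, and hence kills each homogeneous component of $da$.

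On the other hand, $V$ has a nondegenerate invariant form and $V_0=\BC\vac$. So every non-zero $v\in V_s$ is sent to a non-zero multiple of $\vac$ by some mode which lowers the weight by $s$. Therefore the component of $da$ in $V_s\otimes Q$ vanishes for $s>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: monster}]
Put $\xi=d\omega'$, and let $h\in V_1$. By Lemma \ref{Lemma: weight}, $dh\in(V_0\oplus V_1)\otimes Q$. Since $\omega'$ commutes with $V_0$ and $V_1$, the series $Y(dh,z)\omega'=e^{zT}Y(\omega',-z)dh$ has no pole. Applying \eqref{Eq: derivation} to $h_{(n)}\omega'=0$, we find that $h_{(n)}\xi=0$ for all $n\ge0$. So $\xi\in V^c\otimes Q$. By Lemma \ref{Lemma: weight} and $V_1^c=0$,
\[
\xi=\xi_0+\xi_2,\qquad \xi_s\in V^c_s\otimes Q.
\]
In particular $L_1\xi=0$, $L_2\xi=L_2\xi_2\in M_0$, and $L_n\xi=0$ for $n\geq3$. Skew-symmetry and (b) give
\[
\xi_{(1)}\omega'=\sum_{j\ge0}\frac{(-T)^j}{j!}L_j\xi=L_0\xi+\tfrac12T^2L_2\xi_2.
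\]
Applying \eqref{Eq: derivation} to $\omega'_{(1)}\omega'=2\omega'$, we obtain
\[
2\xi_0+2\xi_2=2L_0\xi+\tfrac12T^2L_2\xi_2=4\xi_2+\tfrac12T^2L_2\xi_2.
\]
The last term lies in $M_0$. Comparing the components of weight two gives $\xi_2=0$, and then $\xi_0=0$.

Thus $\iota_2\omega'-\iota_1\omega'\in\fm^2$. By \eqref{Eq: ell} and Lemma \ref{Lemma: ell}, $L_{-1}\omega'=T\omega'=0$. Since $L_1\omega'\in V_1^c=0$, we conclude that $4\omega'=L_1L_{-1}\omega'=0$. Hence $\omega=\omega^{\mathrm{Sug}}$. For $V^\natural$ we have $\omega^{\mathrm{Sug}}=0$ and $\omega\ne0$, so $V$ cannot be $V^\natural$.
\end{proof}

\end{document}
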